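\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newcommand{\logic}{\mathcal}
\newcommand{\matr}{\mathbb}
\newcommand{\class}{\mathsf}
\newcommand{\dmneg}{{-}}
\newcommand{\assign}{:=}
\newcommand{\Lo}{\logic{L}}
\newcommand{\BD}{\logic{BD}}
\newcommand{\K}{\logic{K}}
\newcommand{\LP}{\logic{LP}}
\newcommand{\KO}{\logic{KO}}
\newcommand{\CL}{\logic{CL}}
\newcommand{\ETL}{\logic{ETL}}
\newcommand{\ECQ}{\logic{ECQ}}
\newcommand{\EDS}{\logic{EDS}}
\newcommand{\Odd}{\logic{O}}
\newcommand{\BDm}{\matr{BD}_4}
\newcommand{\ETLm}{\matr{ETL}_4}
\newcommand{\Pm}{\matr{P}_3}
\newcommand{\Km}{\matr{K}_3}
\newcommand{\Bm}{\matr{B}_2}
\newcommand{\M}{\matr{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\X}{\class{X}}
\newcommand{\Gr}{\class{Gr}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NEXP}{\mathrm{NEXPTIME}}
\DeclareMathOperator{\Log}{Log}
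\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\nxt}{next}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A dichotomy for finitely axiomatizable super-Belnap logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all extensions of Belnap--Dunn logic which have both a finite Hilbert calculus and a finite matrix semantics. The non-trivial ones are nine known logics and three infinite chains indexed by the odd cycles. Their consequence relations are $\coNP$-complete. We then show that finite-valuedness is the exact boundary of a complexity gap: consequence is $\PSPACE$-hard in every other non-trivial finitely axiomatizable extension. It is always in $\NEXP$, and a single rule in three variables attains this bound. As applications, we decide whether a given finite set of rules defines a finite-valued super-Belnap logic, and we solve the two problems left open in P\v{r}enosil's study of the lattice of super-Belnap logics.
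\end{abstract}

\maketitle

\section{Introduction}

Belnap--Dunn logic $\BD$ \cite{belnap,dunn} can be specified by finite data in two ways: by a four-element matrix, or by a finite Hilbert calculus \cite{font,pynko}. The same is true of its familiar extensions, namely Kleene's logic $\K$, the Logic of Paradox $\LP$, their intersection $\KO$, Exactly True Logic $\ETL$ \cite{pietz}, and classical logic $\CL$. A finite matrix gives a truth table test for validity, and a finite calculus gives a notion of proof. It is natural to ask which other extensions of $\BD$ offer both.

The extensions of $\BD$ were named \emph{super-Belnap logics} by Rivieccio \cite{rivieccio} and studied further in \cite{apr}. P\v{r}enosil \cite{prenosil} related them to finite graphs and found a continuum of them. He also showed that either kind of finite specification may exist without the other. Let
\[
  \chi_n \assign (p_1 \wedge \dmneg p_1) \vee \dots \vee (p_n \wedge \dmneg p_n),
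\]
let $\ECQ_n$ be the extension of $\BD$ by the rule $\chi_n \vdash q$, and let $\ECQ \assign \ECQ_1$. For $n \geq 2$ the logic $\ECQ_n$ is not finite-valued, while the union $\ECQ_\omega$ of these logics is finite-valued but not finitely axiomatizable. Such facts have so far been proved for one family of logics at a time. Already for the logics $\EDS_n$, given by the rules $\chi_n \vee q, \dmneg q \vee r \vdash r$, finite-valuedness was left open in \cite{prenosil}.

We answer the question for all super-Belnap logics. For odd $g$, let $\Odd_g$ be the logic of the finite matrix which \cite{prenosil} associates with the cycle of length $g$. The cycle of length $1$ is a loop, and $\Odd_1 = \K$.

\begin{theorem} \label{thm: list}
The non-trivial super-Belnap logics which are both finite-valued and finitely axiomatizable are precisely the following:
\begin{enumerate}
\item $\LP \cap \ECQ$, $\ECQ$, and $\BD$ itself,
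\item $\LP \cap \Lo$, $(\LP \cap \Lo) \vee \ECQ$, and $\Lo$, where $\Lo$ is $\ETL$, $\CL$, or one of the logics $\Odd_1 > \Odd_3 > \Odd_5 > \dots$.
\end{enumerate}
\end{theorem}

Every finite matrix whose logic is a non-trivial super-Belnap logic outside this list therefore lacks a finite axiomatization. In the other direction, a finite calculus outside the list defines a much harder logic. By the \emph{consequence problem} of $\Lo$ we mean the problem of deciding whether $\Gamma \vdash_{\Lo} \varphi$, given a finite set $\Gamma$ and a formula $\varphi$.

\begin{theorem} \label{thm: gap}
Let $\Lo$ be a non-trivial finitely axiomatizable super-Belnap logic. If $\Lo$ is finite-valued, its consequence problem is $\coNP$-complete. Otherwise this problem is $\PSPACE$-hard, and it belongs to $\NEXP$.
\end{theorem}

Unless $\coNP = \PSPACE$, a finitely axiomatizable super-Belnap logic is thus as easy as classical logic only if it has truth tables. The upper bound cannot be improved, since $\ECQ_3$ turns out to be $\NEXP$-complete. We do not determine the exact complexity of every logic on the hard side of the gap.

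The two theorems are proved together. We attach three classes of graphs to a logic (Section~\ref{sec: classes}) and use them to axiomatize the logics of cycles (Section~\ref{sec: cycles}). We then isolate a configuration called a \emph{switch}. This is a family of arbitrarily long graphs on which the logic can tell whether the graph has been cut in the middle. A switch rules out a finite semantics and allows the logic to follow computations of exponential length (Section~\ref{sec: switches}). The main step is to find a switch in every finitely axiomatizable logic outside the list (Section~\ref{sec: constructing}). Finally, we assemble the proofs and draw some consequences (Section~\ref{sec: dichotomy}).

The closest earlier work is \cite{prenosil}, whose description of finite models we use throughout. The other tools come from graph homomorphisms and constraint satisfaction. Larose \& Tesson \cite{larose+tesson} showed that a finite constraint satisfaction problem is either first-order definable or hard for logarithmic space, and Theorem~\ref{thm: gap} is an exponential relative of their result. We borrow the pinch construction of Atserias \cite{atserias} and Larose, Loten \& Tardif \cite{llt}, as well as the principle that succinct inputs raise complexity by an exponential \cite{papadimitriou}. These do not apply directly, because a derivation may use a rule any number of times, whereas a constraint satisfaction problem asks for a single homomorphism. The special role of cycles agrees with what is known about homomorphism dualities for structures with distinguished elements \cite{alexe}. For classes of graphs closed under subgraphs and products, a classification in the spirit of Theorem~\ref{thm: list} is due to Caicedo \cite{caicedo}.

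\section{Preliminaries}

We follow the terminology of \cite{prenosil}. Formulas are built from variables using $\wedge$, $\vee$, $\dmneg$ and the two truth constants. All logics are finitary extensions of $\BD$, and all rules have finitely many premises. A logic is \emph{finite-valued} if it is determined by a finite set of finite matrices. The matrices of $\BD$, $\ETL$, $\LP$, $\K$, $\CL$ are $\BDm$, $\ETLm$, $\Pm$, $\Km$, $\Bm$, and $\Log \matr{A}$ is the logic of $\matr{A}$. The \emph{explosive part} $\Exp \Lo$ consists of the rules of $\BD$ and the rules whose premises are inconsistent in $\Lo$.

A valuation in $\BDm$ will be called an \emph{assignment}, and the formulas it designates will be called \emph{true}. An assignment is determined by its set of true literals, which may be arbitrary. It is \emph{classical} on $p$ if exactly one of $p$, $\dmneg p$ is true. The valuations in $\Pm$ are the assignments under which at least one of the two is always true. Making all literals true makes every constant-free formula true. Two assignments are \emph{compatible} if there is no variable $p$ such that $p$ is true under one of them and $\dmneg p$ under the other.

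Graphs are finite and undirected, and may have loops. We write $G \to H$ if there is a homomorphism from $G$ to $H$. A homomorphism \emph{hits} the vertices in its range, and $H$ is an \emph{image} of $G$ if some homomorphism $G \to H$ hits every vertex. The class of non-empty graphs without isolated vertices is denoted $\Gr$. It includes the complete graphs $K_n$ for $n \geq 2$ and the odd cycles $C_g$, where $C_1$ is a loop.

A graph with vertex set $V$ determines a poset on two copies $V$ and $\partial V$ of $V$, in which $x < \partial y$ whenever $x$ and $y$ are adjacent. The upsets of this poset form a De~Morgan algebra, where $\dmneg U$ is the complement of $\partial[U]$ and $\partial$ swaps the two copies. Designating only the top element gives the matrix $\bmu_+(G)$. Designating all upsets which contain $\partial V$ gives $\bmu_-(G)$.

\begin{fact}[{\cite[Sections 2, 3, 5, 6 and 8]{prenosil}}] \label{fact: known}
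~
\begin{enumerate}
\item For non-trivial models $\matr{A}$ and $\matr{B}$ of $\BD$,
\[ \Log (\matr{A} \times \matr{B}) = (\Log \matr{A} \cap \Log \matr{B}) \cup \Exp \Log \matr{A} \cup \Exp \Log \matr{B}. \]
\item $\Exp \LP = \BD$, $\Exp \ETL = \ECQ$, and $\Exp \K = \Exp \CL = \ECQ_\omega$.
\item Every proper extension of $\BD$ validates $p, \dmneg p \vdash q \vee \dmneg q$. The non-trivial logics which do not lie below $\K$ are $\LP$, $\LP \vee \ECQ$, and $\CL$.
\item Every logic is determined by its finite reduced models, and these have the form $\bmu_+(G) \times \bmu_-(H) \times \Bm^k$, where factors may be absent.
\item $\bmu_+(G \sqcup G') \cong \bmu_+(G) \times \bmu_+(G')$. The matrix $\bmu_+(G)$ is a model of $\ETL$, and $\Log \bmu_-(H) \leq \LP$ for non-empty $H$.
\item $\BD$, $\LP \cap \ECQ$, $\ECQ$, $\LP \cap \ETL$, $\ETL$, $\LP$, $\LP \vee \ECQ$, and $\CL$ are finite-valued and finitely axiomatizable.
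\end{enumerate}
\end{fact}

Note that $\bmu_+(C_1) = \Km$, while an isolated vertex yields $\ETLm$. The latter is a submatrix of $\bmu_+(K_2)$, so $\Log \bmu_+(K_2) = \ETL$.

\section{Three classes of graphs} \label{sec: classes}

This section reduces the study of a logic to the study of three classes of graphs. For $G \in \Gr$ let
\[
  \M_0(G) \assign \bmu_+(G), \qquad \M_1(G) \assign \bmu_+(G) \times \Pm, \qquad \M_2(G) \assign \bmu_+(G) \times \BDm .
\]
These matrices and $\Pm$ will be called \emph{basic}. By Fact~\ref{fact: known},
\begin{equation} \label{eq: logs}
\begin{aligned}
  \Log \M_1(G) & = (\Log \M_0(G) \cap \LP) \cup \Exp \Log \M_0(G), \\
  \Log \M_2(G) & = \Exp \Log \M_0(G).
\end{aligned}
\end{equation}

\begin{lemma} \label{lemma: valuations}
Valuations on $\M_0(G)$ correspond to families $(e_x)_{x \in G}$ of assignments such that adjacent vertices receive compatible assignments. A formula is designated if and only if it is true under every $e_x$.
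\end{lemma}

\begin{proof}
Given sets $u(p)$, let $e_x$ make $p$ true if $x \in u(p)$ and make $\dmneg p$ true if $\partial x \notin u(p)$. The sets $u(p)$ are all upsets exactly when the compatibility condition holds. Induction over negation normal forms shows that $x \in u(\varphi)$ if and only if $\varphi$ is true under $e_x$. Since $G$ has no isolated vertices, the only upset containing every $x$ is the top element.
\end{proof}

Such families can be pulled back along homomorphisms. Thus $G \to G'$ implies $\Exp \Log \M_0(G) \leq \Exp \Log \M_0(G')$. If $G'$ is an image of $G$, then $\Log \M_0(G) \leq \Log \M_0(G')$. In particular, $\Log \M_0(G) \leq \K$.

\begin{lemma} \label{lemma: basic}
Let $\BD < \Lo \leq \K$. Then $\Lo$ is determined by its basic models. If $\Lo$ is finite-valued, finitely many of them suffice.
\end{lemma}

\begin{proof}
It is enough to show that for each non-trivial $\matr{A} = \bmu_+(G) \times \bmu_-(H) \times \Bm^k$ the logic $\K \cap \Log \matr{A}$ is $\BD$, or $\KO = \Log \{ \Pm, \M_0(C_1) \}$, or the logic of some $\M_i(G')$.

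The logic of a product depends only on the logics of its factors. We may therefore replace each isolated vertex of $G$ by a copy of $K_2$. Suppose that $H$ is non-empty. If every vertex of $H$ has a loop, then $p \vee \dmneg p$ is always designated in $\bmu_-(H)$, so its logic is $\LP$. If $x \in H$ has no loop, interpret $p$ by $\partial V$ and $q$ by the upset generated by $x$. This refutes $p, \dmneg p \vdash q \vee \dmneg q$, so the logic is $\BD$. We may thus replace $\bmu_-(H)$ by $\Pm$ or $\BDm$.

For non-trivial $\matr{A}'$, the first two items of Fact~\ref{fact: known} yield
\[
  \K \cap \Log (\matr{A}' \times \Bm) = (\K \cap \Log \matr{A}') \cup \ECQ_\omega = \Log (\matr{A}' \times \Km).
\]
Also $\K \cap \Log \Bm = \Log \Km$. If $k > 0$, we may therefore drop the factor $\Bm^k$ and add a copy of $C_1$ to $G$. What remains is $\Pm$, $\BDm$, or some $\M_i(G')$.
\end{proof}

For $\Lo \leq \K$ and $i \in \{ 0, 1, 2 \}$ we define
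\[
  \X_i \assign \{ G \in \Gr \mid \M_i(G) \text{ is a model of } \Lo \}.
\]
A logic $\BD < \Lo \leq \K$ is thus determined by these classes, together with the information whether $\Pm$ is one of its models.

\begin{lemma} \label{lemma: closure}
Let $\Lo \leq \K$. Then $\X_2 \subseteq \X_1 \subseteq \X_0$, and:
\begin{enumerate}
\item $\X_0$ contains $C_1$ and is closed under disjoint unions and images.
\item If $G \in \X_2$ and $G \to G' \in \Gr$, then $G' \in \X_2$. If $G \in \X_1$ and $G \to G' \in \X_0$, then $G' \in \X_1$. If $\Pm$ is a model of $\Lo$, then $\X_1 = \X_0$.
\item If $\Lo$ is axiomatized relative to $\BD$ by rules with at most $k$ variables each, then every $G \in \Gr \setminus \X_i$ has an image outside $\X_i$ with at most $4^k$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions and the first two claims follow from \eqref{eq: logs}, Fact~\ref{fact: known}(5), and the remarks after Lemma~\ref{lemma: valuations}. For the last claim, take a valuation which refutes one of the axiomatizing rules in $\M_i(G)$. Its first component is a family $(e_x)$, which we restrict to the variables of the rule. Let $G'$ be the graph whose vertices are the assignments $e_x$, with compatibility as the edge relation. This is an image of $G$. The family which sends each vertex of $G'$ to itself designates the same formulas as $(e_x)$, so the rule fails in $\M_i(G')$.
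\end{proof}

We also need to pass from graphs to formulas. Let $G(\gamma)$ be the graph of all assignments to the variables of $\gamma$ which make $\gamma$ true, two of them being adjacent if they are compatible. By Lemma~\ref{lemma: valuations}, the valuations on $\M_0(F)$ which designate $\gamma$ are the homomorphisms $F \to G(\gamma)$.

\begin{definition}
Let $\gamma$ be constant-free, and let all variables of $\delta$ occur in $\gamma$. The pair $\gamma, \delta$ \emph{presents} the pointed graph $(G, v)$ if there are homomorphisms $G \to G(\gamma)$ and $G(\gamma) \to G$ such that the first sends $v$ to an assignment under which $\delta$ is not true, and the second sends every such assignment to $v$.
\end{definition}

\begin{fact} \label{fact: presents}
Let $\gamma, \delta$ present $(G, v)$, let $F \in \Gr$, and let $s$ be a new variable. Then $\gamma$ is satisfiable in $\M_0(F)$ if and only if $F \to G$. Each of the rules $\gamma \vdash \delta$ and $\gamma \vdash \delta \vee s \vee \dmneg s$ fails in $\M_0(F)$ if and only if some homomorphism $F \to G$ hits $v$.
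\end{fact}

For the second rule, make neither $s$ nor $\dmneg s$ true at any vertex. Presentations are supplied by the clauses introduced in \cite[Section~10]{prenosil}. For a graph $T$ and $t \in T$, let $\varphi_t$ be the conjunction of $p_t$ and of all $\dmneg p_{t'}$ such that $t'$ is not adjacent to $t$.

\begin{fact} \label{fact: clauses}
The formulas $\bigvee_{t} \varphi_t$ and $\bigvee_{t \neq v} \varphi_t$ present $(T, v)$.
\end{fact}

\begin{proof}
Send $t$ to the assignment whose true literals are those of $\varphi_t$. Adjacent vertices get compatible assignments, and no other $\varphi_{t'}$ becomes true. Conversely, send an assignment to any $t$ such that $\varphi_t$ is true under it. If $\varphi_t$ and $\varphi_{t'}$ are true under compatible assignments, then $\dmneg p_{t'}$ does not occur in $\varphi_t$, so $t$ and $t'$ are adjacent.
\end{proof}

\section{The logics of odd cycles} \label{sec: cycles}

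We now show that the logics listed in Theorem~\ref{thm: list} have both required properties. Let $D$ be $K_2$ or an odd cycle. We write $\Cov(D)$ for the class of all images of disjoint unions of copies of $D$. Thus $\Cov(K_2) = \Gr$, while $\Cov(C_g)$ consists of the graphs in $\Gr$ each of whose vertices lies on a closed walk of length $g$. Recall that $\Odd_g = \Log \M_0(C_g)$.

\begin{lemma} \label{lemma: generated}
Let $\BD < \Lo \leq \K$, and suppose that each $\X_j$ is either empty or $\Cov(D)$. Let $i$ be the largest index with $\X_i \neq \emptyset$. If $\Pm$ is a model of $\Lo$, then $\Lo = \LP \cap \Log \M_i(D)$. Otherwise $\Lo = \Log \M_i(D)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma: closure}, applied to $\Log \M_i(D)$, shows that $\M_j(G)$ is a model of this logic for all $j \leq i$ and $G \in \Cov(D)$. Now use Lemma~\ref{lemma: basic}.
\end{proof}

By \eqref{eq: logs} we have $\LP \cap \Log \M_1(D) = \LP \cap \Log \M_0(D)$. Moreover,
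\[
  \Log \M_1(K_2) = (\LP \cap \ETL) \vee \ECQ, \qquad \Log \M_2(K_2) = \ECQ .
\]
The first equality shows that $(\LP \cap \ETL) \vee \ECQ$ is finite-valued. It is finitely axiomatizable because it is a join of two such logics.

For $g = 2r + 1$, let $T_g$ be the path with vertices $0, 1, \dots, r+1$ and a loop at $r+1$. Let $\gamma_g, \delta_g$ be the presentation of $(T_g, 0)$ from Fact~\ref{fact: clauses}.

\begin{proposition} \label{prop: cycles}
Relative to $\BD$, the logic $\Odd_g$ is axiomatized by $\gamma_g \vdash \delta_g$, and $\LP \cap \Odd_g$ is axiomatized by $\gamma_g \vdash \delta_g \vee s \vee \dmneg s$. Furthermore, $(\LP \cap \Odd_g) \vee \ECQ = \Log \M_1(C_g)$. All three logics have $\X_0 = \Cov(C_g)$.
\end{proposition}

\begin{proof}
The vertex $0$ of $T_g$ lies on no closed walk of length $g$. Conversely, suppose that a vertex $x$ of $G \in \Gr$ lies on no such walk. Since $x$ has a neighbor, it lies on no shorter odd closed walk either. Hence no edge joins two vertices at the same distance $j \leq r$ from $x$. Distance from $x$, truncated at $r+1$, is then a homomorphism $G \to T_g$ which hits $0$. By Fact~\ref{fact: presents}, each of the two rules therefore holds in $\M_0(G)$ if and only if $G \in \Cov(C_g)$.

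The premise $\gamma_g$ is satisfiable in $\Pm$, in $\BDm$, and in every $\M_0(G)$, since $T_g$ has a loop. So either rule holds in $\M_1(G)$ or $\M_2(G)$ exactly when it holds in both factors. Make $p_0$ and all $\dmneg p_t$ true, and nothing else. This refutes the first rule in $\Pm$, and hence in $\BDm$. It also refutes the second rule in $\BDm$, whereas the second rule holds in $\Pm$.

The first rule thus gives $\X_1 = \emptyset$ and excludes $\Pm$. The second gives $\X_1 = \X_0$ and $\X_2 = \emptyset$, and admits $\Pm$. Adding $\ECQ$ to the second rule removes $\Pm$ and no other basic model. All claims now follow from Lemma~\ref{lemma: generated}.
\end{proof}

Since $C_{g+2} \notin \Cov(C_g)$, these logics form three strictly decreasing chains. Their first members are $\K$, $\KO$, and $\KO \vee \ECQ$.

\section{Switches} \label{sec: switches}

Throughout this section $\BD < \Lo \leq \K$. We call an index $i \in \{ 0, 1, 2 \}$ \emph{admissible} in three cases:
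\begin{itemize}
\item $i = 2$,
\item $i = 0$ and $\X_2 = \emptyset$,
\item $i = 1$, $\X_2 = \emptyset$, and $\Pm$ is not a model of $\Lo$.
\end{itemize}
A pointed graph $(G, v)$ is \emph{$i$-covered} if there is a homomorphism $F \to G$ with $F \in \X_i$, which for $i = 0$ is also required to hit $v$. We call $F$ a \emph{witness}. This property can be read off the consequence relation, using the following rules, in which $r$ and $s$ are new variables:
\begin{align*}
  & \gamma \vdash \delta \vee s \vee \dmneg s, \tag{$R_0$} \\
  & \gamma, \; r, \; \dmneg r \vee s \vdash s, \tag{$R_1$} \\
  & \gamma, \; r, \; \dmneg r \vee s \vee \dmneg s \vdash s \vee \dmneg s. \tag{$R_2$}
\end{align*}

\begin{lemma} \label{lemma: tests}
Let $i$ be admissible and let $\gamma, \delta$ present $(G, v)$. Then $R_i$ fails in $\Lo$ if and only if $(G, v)$ is $i$-covered. If $\Lo$ is finite-valued, then witnesses can be chosen of size bounded independently of $(G, v)$.
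\end{lemma}

\begin{proof}
We inspect the basic matrices. The premises of all three rules are satisfiable in $\Pm$ and in $\BDm$. The matrix $\Pm$ validates $R_0$ and $R_2$ but not $R_1$, and $\BDm$ refutes $R_2$. The matrix $\M_0(F)$ validates $R_1$ and $R_2$, which follow from disjunctive syllogism. Their premises are satisfiable in $\M_0(F)$ if and only if $F \to G$. Together with Fact~\ref{fact: presents}, this yields:
\begin{itemize}
\item $R_0$ fails in $\M_0(F)$, or equivalently in $\M_1(F)$, if and only if some homomorphism $F \to G$ hits $v$;
\item $R_1$ fails in $\M_1(F)$ if and only if $F \to G$;
\item $R_2$ holds in $\M_1(F)$, and it fails in $\M_2(F)$ if and only if $F \to G$.
\end{itemize}
As $i$ is admissible, no other kind of basic model of $\Lo$ can refute $R_i$. Both claims now follow from Lemma~\ref{lemma: basic}, because every pointed graph has a presentation.
\end{proof}

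\begin{definition}
A \emph{scheme} is a graph $Q$ with a partition of its vertices into sets $\{ v \}$, $A$, $M$, $Z$ and a relation $E \subseteq M \times M$. We require that $v$ have no loop and that there be no edges between $A$ and $Z$.

For $n \geq 1$, the graph $Q_n$ is obtained by replacing $M$ with $n$ copies $M_1, \dots, M_n$, called \emph{layers}. Every layer inherits the edges within $M$ and the edges between $M$ and $v$. Only $M_1$ inherits the edges to $A$, and only $M_n$ those to $Z$. In addition, $a \in M_j$ is adjacent to $b \in M_{j+1}$ whenever $(a, b) \in E$.

The scheme \emph{splits over} a pointed graph $(N, z)$ if there are homomorphisms $\lambda \colon Q - Z \to N$ and $\rho \colon Q - A \to N$ which send $v$ to $z$ and send all pairs in $E$ to edges. It is an \emph{$i$-switch} if every $(Q_n, v)$ is $i$-covered and the scheme splits over a pointed graph which is not $i$-covered.
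\end{definition}

If one layer of $Q_n$ is deleted, the rest maps to $N$: use $\lambda$ before the gap and $\rho$ after it.

\begin{proposition} \label{prop: not finite}
If $\Lo$ has an $i$-switch for an admissible $i$, then $\Lo$ is not finite-valued.
\end{proposition}

\begin{proof}
Otherwise, for large $n$, Lemma~\ref{lemma: tests} gives a witness for $(Q_n, v)$ with fewer than $n$ vertices. Its range misses a layer. It is therefore also a witness for $(N, z)$, which is impossible.
\end{proof}

To prove hardness we need short presentations of exponentially large graphs. A \emph{description} consists of the following data:
\begin{itemize}
\item a graph $T$, whose vertices are called \emph{types},
\item pairwise disjoint sets of variables, called \emph{blocks}, and for each type a set of at most two blocks,
\item for each type $t$ which has blocks, a classically satisfiable constant-free formula $\kappa_t$ in the variables of these blocks.
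\end{itemize}
If $t$ has two blocks, we require that every classical assignment to either of them extend to a classical assignment satisfying $\kappa_t$.

The \emph{described graph} has as vertices the pairs $(t, \alpha)$, where $\alpha$ is a classical assignment to the blocks of $t$ which satisfies $\kappa_t$. Two such pairs are adjacent if their types are adjacent and their assignments agree on all common blocks. A type without blocks gives a single vertex.

\begin{lemma} \label{lemma: succinct}
Given a description of a graph $G$ and a type $v$ without blocks, a presentation of $(G, v)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\psi_t$ be the conjunction of $\varphi_t$, of $\kappa_t$ if it is present, and of $x \vee \dmneg x$ for each variable $x$ in the blocks of $t$. Take $\gamma \assign \bigvee_t \psi_t$ and $\delta \assign \bigvee_{t \neq v} \psi_t$. Send $(t, \alpha)$ to the assignment whose true literals are those of $\varphi_t$ and those made true by $\alpha$. This is a homomorphism $G \to G(\gamma)$, and $\delta$ is not true at the image of $v$.

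Conversely, for $e \in G(\gamma)$ choose a type $t$ such that $\psi_t$ is true under $e$. If $\delta$ is not true under $e$, then $t = v$. Call a block of $t$ \emph{sharp} if $e$ is classical on all its variables. There is a vertex $(t, \alpha)$ such that $\alpha$ agrees with $e$ on the sharp blocks. Indeed, if all blocks of $t$ are sharp, we restrict $e$. If one out of two is sharp, we use the extension requirement, and if none is, we use the satisfiability of $\kappa_t$. Send $e$ to this vertex.

Let $e$ and $e'$ be compatible. Their types are adjacent, as in Fact~\ref{fact: clauses}. If $x$ lies in a common block, then each of $e$ and $e'$ makes at least one of $x$, $\dmneg x$ true. Compatibility forces them to make the same one true and the other not. Common blocks are therefore sharp for both, with equal values, so the images of $e$ and $e'$ are adjacent.
\end{proof}

\begin{proposition} \label{prop: hard}
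If $\Lo$ has an $i$-switch for an admissible $i$, then its consequence problem is $\PSPACE$-hard.
\end{proposition}

\begin{proof}
Fix a deterministic machine which accepts a $\PSPACE$-complete language in polynomial space. Given an input, code configurations by bit strings of polynomial length, with initial string $c_0$ and a unique accepting string $c_\ast$. With the usual coding, the transition function extends to a map $\nxt$ on all strings such that $\nxt(c_\ast) = c_\ast$ and each bit of $\nxt(c)$ depends on boundedly many bits of $c$. Call a string \emph{good} if iterating $\nxt$ leads from it to $c_\ast$. Then $c$ is good if and only if $\nxt(c)$ is good.

We describe a graph $G$ using three blocks $Y_j$, indexed by $j \in \mathbb{Z}_3$, each of which holds a string. The types are the vertices of $Q_3$, with its layers renumbered $0, 1, 2$. They are adjacent as in $Q_3$, except that we also add the $E$-edges from layer $2$ to layer $0$. Blocks and formulas are assigned as follows:
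\begin{itemize}
\item The type $v$ has no blocks.
\item Types in $A$ have the block $Y_0$ and the formula $Y_0 = c_0$.
\item Types in $Z$ have the block $Y_0$ and the formula $Y_0 = c_\ast$.
\item Types in layer $j$ have the blocks $Y_j$ and $Y_{j+1}$, and the formula saying that $Y_{j+1} = Y_j$ or $Y_{j+1} = \nxt(Y_j)$.
\end{itemize}
The last relation is reflexive, so the extension requirement holds. The description is computable in polynomial time.

Suppose that $c_0$ is good. Choose a positive multiple $n$ of $3$ and a run $c_0, c_1, \dots, c_n = c_\ast$. Send the layers of $Q_n$, numbered from $0$, into $G$ by giving layer $j$ the types of layer $j \bmod 3$ and the strings $c_j$, $c_{j+1}$. This extends to a homomorphism $Q_n \to G$ which fixes $v$. Hence $(G, v)$ is $i$-covered.

Suppose that $c_0$ is not good. The strings carried by a vertex other than $v$ are either all good or all not good. Two adjacent such vertices share a block, so they are of the same kind. Those with types in $A$ are not good, and those with types in $Z$ are good. Apply $\rho$ to the types of good vertices and $\lambda$ to the others, and send $v$ to $z$. This is a homomorphism $G \to N$, so $(G, v)$ is not $i$-covered.

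By Lemmas~\ref{lemma: tests} and~\ref{lemma: succinct}, we can compute in polynomial time a rule which fails in $\Lo$ exactly when the input is accepted. The claim follows because $\PSPACE$ is closed under complements.
\end{proof}

\section{Constructing switches} \label{sec: constructing}

A \emph{marked graph} is a graph with a set of marked vertices. Homomorphisms of marked graphs must preserve marks. We use the sparse incomparability lemma \cite{nesetril+rodl}, in the form obtained from its relational version \cite[Theorem~5]{feder+vardi} by forgetting the orientation of edges.

\begin{fact} \label{fact: sparse}
Let $Y$ and $B$ be marked graphs with $Y \not\to B$, and let $k \geq 1$. Then there is a marked graph $Y'$ without loops or cycles of length at most $k$ such that $Y' \to Y$ and $Y' \not\to B$.
\end{fact}

The \emph{pinch} $P_n(B)$ of a marked graph $B$ is built like $Q_n$, without the vertex $v$. Its ends $A$ and $Z$ are copies of $B$. Its layers are copies of the direct product $B \times B$, in which a pair is marked if both coordinates are. The relation $E$ is the edge relation of $B \times B$. A pair $(a, b)$ in the first layer is adjacent to the neighbors of $a$ in $A$, and a pair $(a, b)$ in the last layer is adjacent to the neighbors of $b$ in $Z$.

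The two projections provide maps $\lambda$ and $\rho$ into $B$, as in the definition of splitting. The diagonal of the first layer shows that $B \to P_n(B)$. The second half of the next proof is the argument of \cite{atserias,llt}.

\begin{lemma} \label{lemma: pinch}
Let $\class{B}$ be a finite set of marked graphs. Suppose that $X$ maps to some member of $\class{B}$, that $Y$ maps to none, and that every marked tree which maps to $Y$ also maps to $X$. Then there is $B \in \class{B}$ with $X \to B$ such that no $P_n(B)$ maps to any member of $\class{B}$.
\end{lemma}

\begin{proof}
Among the members of $\class{B}$ to which $X$ maps, choose $B$ maximal in the homomorphism preorder. If $P_n(B) \to B' \in \class{B}$, then $X \to B \to B'$, so $B' \to B$. It thus suffices to show that $P_n(B) \not\to B$.

Apply Fact~\ref{fact: sparse} with $k = 2n+2$, and let $Y''$ be a minimal induced subgraph of $Y'$ which does not map to $B$. It is connected. It is not a tree, since it would then map to $X$ and so to $B$. A shortest cycle of $Y''$ therefore contains two vertices $x$ and $x'$ whose distance exceeds $n$.

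By minimality there are homomorphisms $f \colon Y'' - x \to B$ and $f' \colon Y'' - x' \to B$. Send $x$ to $f'(x) \in A$. Send a vertex $y$ at distance $j$ from $x$ to $(f'(y), f(y)) \in M_j$ if $1 \leq j \leq n$, and to $f(y) \in Z$ if $j > n$. This is a homomorphism $Y'' \to P_n(B)$. Hence $P_n(B) \not\to B$.
\end{proof}

For a pointed graph $(W, w)$, we write $P[W]$ for the result of attaching a separate copy of $W$ to each vertex of $P$, identifying that vertex with $w$.

\begin{lemma} \label{lemma: loopless}
Let $D$ be $K_2$ or a loopless odd cycle, and let $\class{B} \subseteq \Cov(D)$ be a finite non-empty set of loopless graphs. Then there are $B \in \class{B}$ and a scheme which splits over $(B, z)$ for every $z \in B$, such that each $Q_n$ lies in $\Cov(D)$ and maps to no member of $\class{B}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma: pinch} without marks to $X \assign K_2$ and $Y \assign C_1$. Let $Q_n$ be the disjoint union of $P_n(B)[D]$ and one more copy of $D$. One vertex of this copy is $v$, and the others are added to $A$. Every vertex of $D$ can be sent to every vertex of $B$ by a homomorphism. The projections therefore extend to all copies of $D$, with $v$ sent to any prescribed $z$.
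\end{proof}

For the rest of this section, let $\BD < \Lo \leq \K$ be finitely axiomatizable. Call a graph \emph{small} if its size is within the bound of Lemma~\ref{lemma: closure}(3).

\begin{proposition} \label{prop: upper classes}
Suppose that either $i = 2$ and $D = K_2$, or $i = 1$ and $\X_0 = \Cov(D)$, where $D$ is $K_2$ or an odd cycle. Then $\X_i$ is empty, or $\X_i = \Cov(D)$, or $\Lo$ has an $i$-switch.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: closure}(2), a graph in $\Cov(D)$ belongs to $\X_i$ as soon as some member of $\X_i$ maps to it. If $D \in \X_i$, we thus have $\X_i = \Cov(D)$. Suppose that $\X_i \neq \emptyset$ and $D \notin \X_i$. Let $\class{B}$ consist of the small graphs in $\Cov(D) \setminus \X_i$.

Every graph in $\Cov(D) \setminus \X_i$ maps to a member of $\class{B}$, so $\class{B}$ is non-empty. No member of $\X_i$ maps to $D$ or to a member of $\class{B}$, so these graphs are loopless. Take the scheme of Lemma~\ref{lemma: loopless}. Each $Q_n$ belongs to $\X_i$, while $(B, z)$ is not $i$-covered.
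\end{proof}

The class $\X_0$ requires more work, since different vertices of a graph may be covered for different reasons. The idea is to attach members of $\X_0$ to all vertices but one. Whether the result belongs to $\X_0$ then depends on the remaining vertex alone.

\begin{proposition} \label{prop: main}
Either $\X_0 = \Gr$, or $\X_0 = \Cov(C_g)$ for some odd $g$, or $\Lo$ has a $0$-switch.
\end{proposition}

\begin{proof}
We say \emph{covered} for $0$-covered. By Lemma~\ref{lemma: closure}(1), a graph in $\Gr$ belongs to $\X_0$ if and only if all its vertices are covered. Homomorphisms send covered vertices to covered vertices. Let $\class{H}$ be the finite set of small graphs in $\Gr \setminus \X_0$, and let $U_H$ be the set of vertices of $H \in \class{H}$ which are not covered. By Lemma~\ref{lemma: closure}(3), for $G \in \Gr$ we have
\begin{equation} \label{eq: hit}
  G \notin \X_0 \iff \text{some homomorphism from $G$ to some $H \in \class{H}$ hits } U_H .
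\end{equation}

If $K_2 \in \X_0$, then $\X_0 = \Gr$. Assume therefore that $K_2 \notin \X_0$, so that no vertex of $K_2$ is covered.

Suppose first that $\X_0$ contains all odd cycles. Let $Q$ be the cycle $v, a, m_1, m_2, b$, with $A \assign \{ a \}$, $M \assign \{ m_1, m_2 \}$, $Z \assign \{ b \}$, and $E \assign \{ (m_2, m_1) \}$. Then $Q_n = C_{2n+3}$. The paths $Q - Z$ and $Q - A$ are bipartite, so the scheme splits over $K_2$. It is a $0$-switch.

Otherwise there is a largest $g$ with $C_g \in \X_0$, because $C_g$ is an image of $C_{g+2}$. Then $\Cov(C_g) \subseteq \X_0$. Assume that the inclusion is proper, and let $\ell \assign g + 2$. There are $G \in \X_0$ and $x \in G$ such that every odd closed walk through $x$ has length at least $\ell$. On the other hand, $C_\ell \notin \X_0$. For a pointed graph $W$, let $W^+$ be obtained from $C_\ell$ by attaching a copy of $W$ to every vertex except one, which we take as the distinguished vertex of $W^+$. There are three cases.

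\smallskip
\emph{Case 1: $W^+ \notin \X_0$ for some pointed graph $(W, w)$ with $W \in \X_0$.}

For $H \in \class{H}$ and $u \in U_H$, let $B_{H,u}$ be the subgraph of $H$ induced by the vertices to which $w$ can be sent by a homomorphism $W \to H$. Mark the neighbors of $u$ in it. Let $\class{B}$ be the set of all these marked graphs.

Given a marked graph $P$ with at least one mark, let $\widehat{P}$ consist of $P[W]$ and a new vertex $v$ adjacent to the marked vertices of $P$. Every vertex of $\widehat{P}$ other than $v$ is covered, so only $v$ can be sent into a set $U_H$. Thus \eqref{eq: hit} shows that
\begin{equation} \label{eq: hat}
  \widehat{P} \notin \X_0 \iff P \text{ maps to a member of } \class{B}.
\end{equation}

Let $X$ be the path $0, 1, \dots, \ell - 2$ with both ends marked. Then $\widehat{X} = W^+$, so $X$ maps to a member of $\class{B}$. Let $Y$ be $G - x$ with the neighbors of $x$ marked. A homomorphism $Y \to B_{H,u}$ would extend to a homomorphism $G \to H$ sending $x$ to $u$. This is impossible, since $x$ is covered.

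We check that every marked tree which maps to $Y$ maps to $X$. Two marks at odd distance $d$ in the tree yield a closed walk of length $d + 2$ through $x$, so $d \geq \ell - 2$. Color the tree properly with $0$ and $1$, and let $S$ be the set of marks of color $0$. Send each vertex to its distance from $S$ if this is at most $\ell - 2$. Send the remaining vertices to $\ell - 3$ or $\ell - 2$, according as their color is $0$ or $1$. This is a homomorphism to $X$ which preserves marks.

Lemma~\ref{lemma: pinch} now yields some $B = B_{H,u}$, which has a mark because $X \to B$. The graphs $Q_n \assign \widehat{P_n(B)}$ come from a scheme, in which each attached copy of $W$ is placed in the same part as its base vertex. They belong to $\X_0$ by \eqref{eq: hat}. By the definition of $B_{H,u}$, the two projections extend to these copies and to $v \mapsto u$. The scheme thus splits over $(H, u)$, which is not covered.

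\smallskip
\emph{Case 2: Case 1 does not apply, and $C_\ell \sqcup C_1 \notin \X_0$.}

Let $W_0 \assign C_1$ and $W_{k+1} \assign W_k^+$. All of these graphs lie in $\X_0$. We define a scheme whose vertices outside $Z$ have colors in $\mathbb{Z}_\ell$:
\begin{itemize}
\item The set $\{ v \} \cup A$ is an $\ell$-cycle, colored in cyclic order, and $v$ has color $0$.
\item For each $c \in \mathbb{Z}_\ell$, the set $M$ contains a separate path $\pi_c$ whose vertices have colors $c + 1, \dots, c + \ell - 1$ in this order.
\item Each vertex of color $c$ in $A$ is adjacent to the two ends of $\pi_c$. Each vertex of color $c$ in $M$ is $E$-related to these two ends.
\item The set $Z$ is a single looped vertex, adjacent to all of $M$.
\end{itemize}
In $Q_n$, the distinguished vertex of $W_1$ can be sent to any vertex of $M_n$, by sending everything else to $Z$. Each vertex of an earlier layer forms an $\ell$-cycle with a path in the next layer. By induction, the distinguished vertex of $W_{k+1}$ can be sent to any vertex of $M_{n-k}$. In the same way $W_{n+1}$ covers the vertices of $A$, and $W_{n+2}$ covers $v$.

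Let $N \assign C_\ell \sqcup C_1$, and let $z$ be the vertex $0$ of $C_\ell$. If $z$ were covered in $N$, then by symmetry all of $N$ would be, contrary to assumption. The coloring provides $\lambda$. For $\rho$ we send $v$ to $z$ and $M \cup Z$ to the loop. The scheme is therefore a $0$-switch.

\smallskip
\emph{Case 3: $C_\ell \sqcup C_1 \in \X_0$.}

Call $H \in \class{H}$ \emph{relevant} if some homomorphism $C_\ell \to H$ hits $U_H$. Relevant graphs exist by \eqref{eq: hit}. They are loopless, for otherwise such a homomorphism would extend to $C_\ell \sqcup C_1$. For relevant $H$, let $H'$ be the subgraph induced by the vertices lying on closed walks of length $\ell$. It belongs to $\Cov(C_\ell)$ and meets $U_H$.

Apply Lemma~\ref{lemma: loopless} to $D \assign C_\ell$ and the set of all these graphs $H'$. We obtain a scheme which splits over some $(H, u)$ with $u \in U_H$. Suppose that a homomorphism from $Q_n$ to some $H_1 \in \class{H}$ hits $U_{H_1}$. Since $Q_n \in \Cov(C_\ell)$, the graph $H_1$ is relevant and $Q_n \to H_1'$. The lemma excludes this. Hence $Q_n \in \X_0$, and the scheme is a $0$-switch.
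\end{proof}

\section{The dichotomy and its consequences} \label{sec: dichotomy}

\begin{proof}[Proof of Theorems~\ref{thm: list} and~\ref{thm: gap}]
The listed logics are finite-valued and finitely axiomatizable by Fact~\ref{fact: known}(6) and Section~\ref{sec: cycles}.

Conversely, let $\Lo$ be non-trivial and finitely axiomatizable. If $\Lo = \BD$ or $\Lo \nleq \K$, then $\Lo$ is listed, by Fact~\ref{fact: known}(3). Assume that $\BD < \Lo \leq \K$ and that $\Lo$ has no $i$-switch for any admissible $i$. We show that $\Lo$ is listed.

By Proposition~\ref{prop: upper classes}, the class $\X_2$ is $\Gr$ or empty. In the first case, $\Lo$ is $\ECQ$ or $\LP \cap \ECQ$ by Lemma~\ref{lemma: generated}. In the second case $0$ is admissible, so Proposition~\ref{prop: main} gives $\X_0 = \Cov(D)$, where $D$ is $K_2$ or an odd cycle. If $\Pm$ is a model of $\Lo$, then $\X_1 = \X_0$. If it is not, then $1$ is admissible, and $\X_1$ is $\X_0$ or empty by Proposition~\ref{prop: upper classes}. By Lemma~\ref{lemma: generated}, the logic $\Lo$ is then $\Log \M_0(D)$, $\Log \M_1(D)$, or $\LP \cap \Log \M_0(D)$. All of these are listed.

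An unlisted non-trivial finitely axiomatizable logic therefore has a switch with an admissible index. By Propositions~\ref{prop: not finite} and~\ref{prop: hard}, it is not finite-valued and it is $\PSPACE$-hard.

A finite-valued logic is in $\coNP$, since one can guess a refuting valuation. Every logic between $\BD$ and $\CL$ is $\coNP$-hard: a formula $\varphi$ is a classical tautology if and only if it follows in that logic from the formulas $p \vee \dmneg p$ for the variables $p$ of $\varphi$.

It remains to prove the $\NEXP$ bound. A derivation of a rule in $n$ variables may be assumed to use only those variables. Keep track of the set of assignments which make all formulas derived so far true. The $\BD$-consequences of these formulas are the formulas true throughout this set. Hence at most $4^n$ applications of the additional rules are needed, each of which shrinks the set. The substitution used in an application may be taken to consist of disjunctive normal forms, of size $2^{O(n)}$. These substitutions can be guessed and checked in exponential time.
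\end{proof}

\begin{corollary}
It is decidable whether the extension of $\BD$ by a given finite set of rules is finite-valued.
\end{corollary}

\begin{proof}
Suppose that the rules have at most $k$ variables and define one of the three logics associated with $C_g$. Then $C_{g+2}$ has an image $F \notin \Cov(C_g)$ with at most $4^k$ vertices. Take a vertex of $F$ on no closed walk of length $g$. Since $F$ is connected and not bipartite, some vertex lies at distance greater than $(g-1)/2$ from it. Thus $g < 2 \cdot 4^k$. This leaves finitely many candidates, including the trivial logic, each with a known finite axiomatization. Equality of finitely axiomatized logics is decidable, because their consequence problems are uniformly decidable.
\end{proof}

We turn to the two problems left open in \cite{prenosil}. The first asks whether the logics $\EDS_n$ are finite-valued. The answer depends on $n$.

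\begin{corollary}
$\EDS_1 = \Odd_3$, so $\EDS_1$ is the logic of the $18$-element matrix $\bmu_+(K_3)$. For $n \geq 2$, the logic $\EDS_n$ is not finite-valued, and it is $\PSPACE$-hard.
\end{corollary}

\begin{proof}
By \cite[Section~9]{prenosil}, $\EDS_n$ is determined by its models $\M_0(G)$, and $\M_0(G)$ is a model if and only if no vertex of $G$ has an $n$-colorable neighborhood. For $n = 1$ this says that $G \in \Cov(C_3)$. For $n \geq 2$, the class $\X_0$ contains $C_1$ and $K_{n+2}$ but not $K_3$. It is therefore neither $\Gr$ nor one of the classes $\Cov(C_g)$, so $\EDS_n$ is not listed in Theorem~\ref{thm: list}.
\end{proof}

The second problem asks for a completeness theorem for the logic $\Lo_\ast$ given by the rule
\[
  (p \wedge \dmneg p) \vee q \vee \dmneg q, \; (q \wedge \dmneg q) \vee p \vee \dmneg p \vdash p \vee \dmneg p .
\]
This logic arises in \cite[Section~6]{prenosil} as one half of a splitting pair. It turns out to be the limit of one of our three chains.

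\begin{corollary}
A rule holds in $\Lo_\ast$ if and only if it holds in $\Pm$ and in $\bmu_+(C_g)$ for every odd $g$. The logic $\Lo_\ast$ is not finite-valued, and it is $\PSPACE$-hard.
\end{corollary}

\begin{proof}
Suppose that a family $(e_x)$ refutes the rule in $\M_0(G)$. At some vertex neither $p$ nor $\dmneg p$ is true, so both $q$ and $\dmneg q$ are true there. At each neighbor the roles of $p$ and $q$ are reversed, by compatibility and the first premise. Continuing in this way, we see that the component of the vertex is bipartite. Conversely, this pattern on a bipartite component, together with a constant classical assignment elsewhere, refutes the rule. Thus $\X_0$ consists of the graphs without bipartite components, that is, $\X_0 = \bigcup_g \Cov(C_g)$.

The rule holds in $\Pm$ and fails in $\BDm$, and its premises are satisfiable in every $\M_0(G)$. Hence $\X_1 = \X_0$ and $\X_2 = \emptyset$. Lemma~\ref{lemma: basic} gives the completeness claim, and the shape of $\X_0$ shows that $\Lo_\ast$ is not listed.
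\end{proof}

Finally, both bounds on the hard side of Theorem~\ref{thm: gap} are attained.

\begin{theorem}
The consequence problem of $\ECQ_n$ is $\PSPACE$-complete for $n = 2$ and $\NEXP$-complete for $n \geq 3$.
\end{theorem}

\begin{proof}
By \cite[Section~9]{prenosil}, $\ECQ_n$ is determined by the matrices $\M_2(G)$ with $G$ not $n$-colorable. Hence $\gamma \vdash \varphi$ holds in $\ECQ_n$ if and only if it holds in $\BD$ or $G(\gamma)$ is $n$-colorable. For $n = 2$, one can search for an odd closed walk in $G(\gamma)$ in polynomial space. Hardness follows from Theorems~\ref{thm: list} and~\ref{thm: gap}.

For $n \geq 3$, it suffices by Lemma~\ref{lemma: succinct} to show that $n$-colorability of described graphs is $\NEXP$-hard. There is a fixed set of tiles for which the following problem is $\NEXP$-hard \cite[Section~6.1]{bgg}: given $m$ in unary and an initial segment of the first row, can the $2^m \times 2^m$ torus be tiled?

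We apply the usual reduction of Boolean constraints to $3$-coloring. One triangle names the colors true, false, and neutral. Each cell has one vertex for each tile. Fixed gadgets, attached to these vertices and to the triangle, express that a cell carries exactly one tile, that neighboring tiles match, and that the initial cells carry the prescribed tiles. We add $n - 3$ vertices, each adjacent to all other vertices. The resulting graph is $n$-colorable exactly when a tiling exists.

This graph has a description of polynomial size. Divide the cells into four classes by the parities of their coordinates, and use one block for the positions in each class. The triangle and the added vertices have no blocks. Vertices belonging to one cell, or to a gadget on one cell, have one block. For the initial gadgets, the formula fixes its value. The inner vertices of a gadget on two cells have two blocks, and their formula says that the second cell is the right or upper neighbor of the first. This relation is a bijection between two parity classes, so the extension requirement holds.
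\end{proof}

Since $\mathrm{NP} \neq \NEXP$, it follows without any complexity-theoretic assumption that no proof system with polynomial-time checkable proofs has polynomial-size proofs of all rules of $\ECQ_3$.

\end{document}
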